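\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\nrm}[1]{\Vert#1\Vert}
\newcommand{\wt}[1]{\langle#1\rangle}
\newcommand{\rd}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbP}{\mathbb P}
\newcommand{\calD}{\mathcal D}
\newcommand{\calE}{\mathcal E}
\newcommand{\calX}{\mathcal X}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}:}

\begin{document}

\title{Well-posedness, nonexistence and singularity formation for the inviscid Keller--Segel--fluid system with vacuum}
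\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Keller--Segel--fluid system of consumption type on the torus, with no diffusion of bacteria or oxygen. When the fluid is viscous or absent, we prove local well-posedness for all smooth non-negative data, with no condition near their zeroes. For an ideal fluid the bacteria density may still vanish arbitrarily, but the oxygen may not: there are smooth data, with oxygen vanishing at a single point, that have no Lipschitz solution on any time interval. We also show that the blow-up found by Jeong and Kang without fluid persists for every initial velocity, potential and viscosity.
\end{abstract}

\section{Introduction}

\subsection{The systems}

Tuval et al.\ \cite{Tu} proposed a model for bacteria that swim in a fluid towards the oxygen they consume. Without diffusion, the bacteria density $\rho\ge0$, the oxygen density $c\ge0$ and the fluid velocity $u$ satisfy
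\begin{equation}\tag{KSF}\label{KSF}
\left\{
\begin{aligned}
&\rd_t\rho+u\cdot\nb\rho=-\nb\cdot(\chi(c)\rho\nb c),\\
&\rd_tc+u\cdot\nb c=-k(c)\rho,\\
&\rd_tu+u\cdot\nb u+\nb p=\nu\Delta u+\rho\nb\phi,\qquad \nb\cdot u=0,
\end{aligned}
\right.
\end{equation}
where $\nu\ge0$. We work on $\bbT^d$ and assume throughout that
\[
\chi,k\in C^\infty([0,\infty)),\qquad \chi>0,\qquad k\ge0,\qquad k(0)=0,\qquad \phi\in C^\infty(\bbT^d).
\]
Then $0\le c\le\nrm{c_0}_{L^\infty}$ at all times. The model case is $\chi=1$, $k(c)=c$. The fluid-free system
\begin{equation}\tag{KS}\label{KS}
\rd_t\rho=-\nb\cdot(\chi(c)\rho\nb c),\qquad \rd_tc=-k(c)\rho
\end{equation}
is the special case $\phi=0$, $u_0=0$, $\nu=1$, in any dimension $d\ge1$.

\subsection{Main results}

Most of the literature keeps the diffusion of $\rho$; see \cite{CKL} for non-diffusive oxygen and \cite{Na2,Co} for the coupling with an ideal fluid. The study of \eqref{KSF} and \eqref{KS} is due to Jeong and Kang \cite{JK}, who proved local well-posedness when $\rho_0$ and $c_0$ are strictly positive. At a zero of $\rho$ or $k(c)$ the system is only weakly hyperbolic. Their theorems for this case concern \eqref{KS} and two special classes of data. In the first, $\rho_0$ is comparable to a power of $c_0$, and both vanish to an order that grows with the regularity to be propagated. In the second, $c_0>0$ and $\rho_0$ has a non-degenerate zero at a critical point of $c_0$. In the second class they also found solutions that blow up (see \cite{BG} for a related result). Later, Na \cite{Na1} proved well-posedness and blow-up for positive data when $\chi(c)=1/c$ and there is no fluid. We know of no result for general data with vacuum.

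We determine whether the problem is well-posed for \emph{all} smooth non-negative data. The answer is yes for \eqref{KS}, yes for \eqref{KSF} with $\nu>0$, and no for \eqref{KSF} with $\nu=0$.

\subsubsection{Well-posedness with vacuum}

\begin{mainthm}[Local well-posedness with arbitrary vanishing]\label{A}
Let $m>\frac d2+2$, and let $(\rho_0,c_0,u_0)\in H^m\times H^{m+1}\times H^m$ satisfy $\rho_0,c_0\ge0$ and $\nb\cdot u_0=0$. If $\nu=0$, assume also that $k(c_0)>0$. Then \eqref{KSF} has a unique local solution bounded in $H^{m-1}\times H^m\times H^m$, and it is $C^\infty$ if the data are. In particular, \eqref{KS} is locally well-posed for all smooth non-negative data.
\end{mainthm}

The precise version is Theorem \ref{thm:lwp}, which is set in a weighted space where no regularity is lost. In ordinary Sobolev spaces the extra derivative on $\rho_0$ is needed for uniform bounds (Remark \ref{rem:sharp}).

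For $\chi=1$, the argument of \cite{JK} for the first class of data uses the energy $\int|\rd^m\rho|^2/\rho+|\rd^m\nb c|^2/k(c)$, which is infinite for most data with vacuum. We regularize the weights differently at each frequency $N$:
\[
\sum_NN^{2s}\int\frac{|P_N\rho|^2}{\rho+N^{-2}}+\frac{|P_N\nb c|^2}{k(c)+N^{-2}}.
\]
The size $N^{-2}$ is small enough to keep the top order cancellation, and large enough for the weights to vary slowly at scale $1/N$. Frequency-dependent regularizations are classical for linear weakly hyperbolic equations \cite{CJS}; see also \cite{CDR,Mo}. There they generally lead to a loss of derivatives or to Gevrey classes. Here each weight is transported, up to a bounded factor, by the same velocity as the unknown it multiplies, and the nonlinear estimate closes.

\subsubsection{Nonexistence for an ideal fluid}

The extra hypothesis for $\nu=0$ cannot be removed, even if $\rho_0\equiv1$.

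\begin{mainthm}[Nonexistence with vanishing oxygen]\label{B}
Let $d\ge2$, $\nu=0$, $\chi=1$, $k(c)=c$, and let $\phi$ be non-constant. For every smooth $\rho_0>0$ there are smooth data $(\rho_0,c_0,u_0)$, with $c_0>0$ except at one point, for which \eqref{KSF} has no solution bounded in $W^{1,\infty}\times W^{2,\infty}\times W^{1,\infty}$ on any interval $[0,T]$, $T>0$.
\end{mainthm}

Theorem \ref{thm:non} shows that this is generic among data whose oxygen is flat at a given point where $\nb\phi\ne0$. The cause is an instability of Rayleigh--Taylor type, with growth rate $-\nb\phi\cdot\nb\log c$.

\subsubsection{Singularity formation in the presence of a fluid}

Jeong and Kang asked whether their blow-up survives the coupling to a fluid. Their equations for the Hessians at the vacuum point no longer close, because of the pressure and the viscosity, and they could address only a rotationally symmetric planar case. We find that the \emph{determinants} of the Hessians satisfy closed inequalities in which the velocity does not appear.

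\begin{mainthm}[Blow-up for every flow]\label{C}
Consider smooth data as in Theorem \ref{A}, and suppose that at some point $x_0$
\[
\rho_0=0,\qquad\nb^2\rho_0>0,\qquad\nb c_0=0,\qquad\nb^2c_0\le0,\qquad\kappa_0:=\chi(c_0)k(c_0)>0 .
\]
Then, whatever $u_0$, $\phi$ and $\nu$ are, the lifespan satisfies
\[
T^*\le\frac{\pi}{\sqrt{2(d+2)\kappa_0a_0}},\qquad a_0:=(\det\nb^2\rho_0(x_0))^{1/d},
\]
and $\limsup_{t\nearrow T^*}(\nrm{\rho}_{W^{2,\infty}}+\nrm{c}_{W^{2,\infty}}+\nrm{\nb u}_{L^\infty})=\infty$. The last term may be omitted for \eqref{KS} and when $d=2$.
\end{mainthm}

We do not treat other domains, or the fractional powers in $k$ allowed in one theorem of \cite{JK}. For $\nu=0$, we do not decide what happens at zeroes of $c_0$ of finite order.

\subsubsection*{Notation and conventions}

We write $\nrm\cdot$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\bbT^d)$. In Section \ref{sec:lwp}, $N$ and $K$ range over $1,2,4,\dots$. The Littlewood--Paley projection $P_N$ has frequencies $N/2\le|\xi|\le2N$ ($|\xi|\le2$ if $N=1$), and $\nrm g_{H^s}^2=\sum_NN^{2s}\nrm{P_Ng}^2$. We use the composition estimate $\nrm{F(g)}_{H^s}\le C(F,\nrm g_{L^\infty})(1+\nrm g_{H^s})$ for smooth $F$ and $s>0$ \cite{BCD}, and Glaeser's inequality \cite{Gl}
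\begin{equation}\label{glaeser}
|\nb g|^2\le2\nrm{\nb^2g}_{L^\infty}\,g\qquad\text{for }0\le g\in W^{2,\infty}.
\end{equation}
Let $\bbP$ be the Leray projection. If $\nb\cdot u=0$, then for every vector field $m\in H^1$,
\begin{equation}\label{leray}
|(\bbP m,u\cdot\nb m)|\le\nrm{\nb u}_{L^\infty}\nrm m^2.
\end{equation}
To see this, write $m=\bbP m+\nb\pi$ and use $u\cdot\nb\nb\pi=\nb(u\cdot\nb\pi)-(\nb u)^T\nb\pi$.

A \emph{Lipschitz solution} is a distributional solution $(\rho,c,u)\in L^\infty(0,T;W^{1,\infty}\times W^{2,\infty}\times W^{1,\infty})$. The pressure is always periodic.

\section{Local well-posedness with vacuum}\label{sec:lwp}

\begin{definition}
For a continuous function $\omega\ge0$, set $\wt\omega_N=(\omega+N^{-2})^{1/2}$. For a sequence of functions $(F_N)$ and a function $g$, set
\[
\nrm{(F_N)}_{s,\omega}^2=\sum_NN^{2s}\nrm{F_N/\wt\omega_N}^2,\qquad\nrm g_{s,\omega}=\nrm{(P_Ng)}_{s,\omega}.
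\]
The energy of a triple $(\rho,c,u)$ is
\[
E_s=\nrm\rho_{s,\rho}^2+\nrm{\nb c}_{s,k(c)}^2+\nrm c^2+\nrm u_{H^{s+1}}^2.
\]
\end{definition}

Clearly
\begin{equation}\label{compare}
(1+\nrm\omega_{L^\infty})^{-1/2}\nrm g_{H^s}\le\nrm g_{s,\omega}\le\min\{\nrm g_{H^{s+1}},\ (\min\omega)^{-1/2}\nrm g_{H^s}\}.
\end{equation}
Hence Theorem \ref{A} follows from the next result with $s=m-1$.

\begin{theorem}\label{thm:lwp}
Let $s>\frac d2+1$, and let $(\rho_0,c_0,u_0)\in H^s\times H^{s+1}\times H^{s+1}$ satisfy $\rho_0,c_0\ge0$, $\nb\cdot u_0=0$ and $E_s(0)<\infty$. If $\nu=0$, assume that $k(c_0)>0$.
\begin{enumerate}
\item There is a solution of \eqref{KSF} on some interval $[0,T]$ with $E_s\le C$. The constants $T$ and $C$ depend on the data only through an upper bound for $E_s(0)+\nrm{c_0}_{L^\infty}$ and, if $\nu=0$, a lower bound for $k(c_0)$.
\item The solution is unique among Lipschitz solutions. If a sequence of data obeys these bounds uniformly and converges in $L^2$, then the solutions converge in $C([0,T];H^{s'}\times H^{s'+1}\times H^{s'+1})$ for all $s'<s$.
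\item If the maximal time $T^*$ of the solution is finite, then
\begin{equation}\label{criterion}
\limsup_{t\nearrow T^*}\big(\nrm{\nb\sqrt\rho}_{L^\infty}+\nrm{\nb^2c}_{L^\infty}+\nrm{\nb u}_{L^\infty}\big)=\infty.
\end{equation}
For $C^\infty$ data, $T^*$ does not depend on $s$ and the solution is $C^\infty$ on $[0,T^*)\times\bbT^d$.
\end{enumerate}
\end{theorem}

\begin{remark}[Sharpness of the derivative loss]\label{rem:sharp}
Let $\chi=1$ and $k=1$ on $[\frac12,2]$. Let $(\bar\rho,\bar c)$ be a smooth solution of \eqref{KS} with $\bar c_0=1$ and $\bar\rho_0$ non-constant. For $0<\theta<1$ put $A=N^{-s-1+\theta/2}$ and $\tau=N\sqrt A$, so that $\tau\to0$ as $N\to\infty$. For large $N$, the pair
\[
\rho=A\bar\rho(\tau t,Nx),\qquad c=1+A\tau^{-1}(\bar c(\tau t,Nx)-1)
\]
solves \eqref{KS} on $[0,1]$. It has $c_0=1$ and $\nrm{\rho_0}_{H^{s+1-\theta}}\to0$, while $\nrm{c(t)}_{H^{s+1}}\gtrsim tN^{\theta/2}$.
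\end{remark}

\subsection{Weighted Littlewood--Paley inequalities}

Suppose that $\sqrt\omega$ is Lipschitz with constant $L$. Then so is $\wt\omega_N$. Since $\wt\omega_N\ge1/N$,
\begin{equation}\label{slow}
\begin{aligned}
\wt\omega_N(y)&\le(1+LN|x-y|)\wt\omega_N(x),\\
|\omega(x)-\omega(y)|&\le L|x-y|(2+LN|x-y|)\wt\omega_N(x).
\end{aligned}
\end{equation}
Regard all functions as periodic on $\bbR^d$. Say that an operator has \emph{scale $N$} if its kernel is bounded by $C_MN^d(1+N|x-y|)^{-M}$ for every $M$. By \eqref{slow} and Schur's test, such an operator $T$ satisfies
\begin{equation}\label{schur}
\nrm{Tg/\wt\omega_N}\lesssim_L\nrm{g/\wt\omega_N}.
\end{equation}
Examples are $P_N$, $S_N=\sum_{K\le N/16}P_K$, $\tilde P_N=\sum_{N/4\le K\le4N}P_K$ and $N^{-1}\nb\tilde P_N$. Note that $P_N=\tilde P_NP_N$.

\begin{lemma}[Key Lemma]\label{lem:key}
Let $s>1$ and let $\rd$ be a first order partial derivative. With constants depending on $s,d,L$,
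\begin{align}
\nrm{([P_N,a]\rd g)}_{s,\omega}&\lesssim\nrm{\nb a}_{L^\infty}\nrm g_{s,\omega}+\nrm{\nb g}_{L^\infty}\nrm a_{s,\omega},\label{comm}\\
\nrm{ag}_{s,\omega}&\lesssim\nrm a_{L^\infty}\nrm g_{s,\omega}+\nrm g_{L^\infty}\nrm a_{s,\omega}.\label{prod}
\end{align}
If $a=\omega$ in \eqref{comm}, the first term on the right may be replaced by $\nrm g_{H^s}$. If $g=\omega$ in \eqref{comm}, or $g=\rd\omega$ in \eqref{prod}, the second term may be replaced by $\nrm a_{H^s}$.
\end{lemma}

\begin{proof}
Split $g=S_Ng+\sum_{K\ge N/8}P_Kg$. The kernel of $[P_N,a]$ is that of $P_N$ times $a(y)-a(x)$. So $[P_N,a]$ is $N^{-1}\nrm{\nb a}_{L^\infty}$ times an operator of scale $N$. For $K\ge N/8$ we have $\wt\omega_K\le8\wt\omega_N$. Using \eqref{schur} at scales $N$ and $K$,
\[
\nrm{[P_N,a]\rd P_Kg/\wt\omega_N}\lesssim\frac KN\nrm{\nb a}_{L^\infty}\nrm{P_Kg/\wt\omega_K}.
\]
If $a=\omega$, the second line of \eqref{slow} gives instead the bound $\frac KN\nrm{P_Kg}$. Multiply by $N^s$ and sum over $K$. Since $(N/K)^{s-1}$ is summable, Young's inequality for sequences gives the first term in \eqref{comm} and its variant.

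By the Fourier supports, $[P_N,a]\rd S_Ng=P_N(\tilde P_Na\,S_N\rd g)$. We have $|S_N\rd g|\lesssim\nrm{\nb g}_{L^\infty}$. If $g=\omega$, then $|\nb\omega|\le2L\sqrt\omega$ and \eqref{slow} give $|S_N\rd\omega|\lesssim\wt\omega_N$. Now \eqref{schur} gives the second term and its variant.

The same splitting proves \eqref{prod}. The high part satisfies $\nrm{P_N(aP_Kg)/\wt\omega_N}\lesssim\nrm a_{L^\infty}\nrm{P_Kg/\wt\omega_K}$, and the low part is $P_N(\tilde P_Na\,S_Ng)$.
\end{proof}

Since $\rho$ need not be $C^2$, we need a substitute for \eqref{glaeser}.

\begin{lemma}\label{lem:gl}
If $s>\frac d2+1$ and $0\le\rho\in H^s$, then $\nrm{\sqrt\rho}_{W^{1,\infty}}\lesssim1+\nrm\rho_{s,\rho}$.
\end{lemma}

\begin{proof}
Let $A=1+\nrm\rho_{s,\rho}$ and $\theta=s-\frac d2-1>0$. By \eqref{compare}, $\nrm\rho_{L^\infty}\lesssim(1+\nrm\rho_{L^\infty})^{1/2}A$, so $\nrm\rho_{L^\infty}\lesssim A^2$.

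Replacing $\rho$ by $\rho+\eps$ increases $A$ by at most $C\eps$. We may therefore assume that $\rho>0$, so that $L=\nrm{\nb\sqrt\rho}_{L^\infty}$ is finite. Write $P_N\rho=\tilde P_NP_N\rho$, and apply Cauchy--Schwarz with $\wt\rho_N(y)\le\wt\rho_N(x)+L|x-y|$. This gives, with constants independent of $L$,
\[
|\nb^iP_N\rho(x)|\lesssim AN^{i-1-\theta}\Big(\sqrt{\rho(x)}+\frac{1+L}N\Big),\qquad i=0,1,2.
\]
Let $|y|=\tau$. We bound the first order Taylor remainder of $P_N\rho$ using $i=2$ when $N\tau\le1$, and $i=0,1$ otherwise. In both cases it is $\lesssim AN^{-\theta}\tau(\sqrt{\rho(x)}+(1+L)\tau)$. Summing in $N$,
\[
0\le\rho(x+y)\le\rho(x)+y\cdot\nb\rho(x)+CA\tau\big(\sqrt{\rho(x)}+(1+L)\tau\big).
\]
Take $y$ opposite to $\nb\rho(x)$, with $\tau^2=\rho(x)/(A(1+L))$. We obtain $L\lesssim A+\sqrt{A(1+L)}$, and hence $L\lesssim A$.
\end{proof}

\subsection{A priori estimates}

We first reduce to $\chi=1$. Let $\Gamma(c)=\int_0^c\chi$. Then $(\rho,\Gamma(c),u)$ solves \eqref{KSF} with sensitivity $1$ and consumption rate $(\chi k)\circ\Gamma^{-1}$. The old and new weights are comparable. By \eqref{prod}, \eqref{glaeser} and $\nb\Gamma(c)=\chi(c)\nb c$, each of the two energies is bounded in terms of the other. Only the values of $k$ on $[0,\nrm{c_0}_{L^\infty}]$ matter, so we also take $k\in C_c^\infty(\bbR)$.

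We prove the estimate for a family of systems that will also give existence. Let $J=e^{\eps\Delta}$ with $0\le\eps\le1$, and consider
\begin{equation}\label{reg}
\left\{
\begin{aligned}
&\rd_t\rho+\nb\cdot(\rho U)=0,\qquad U=Ju+\nb Jc,\\
&\rd_tc+Ju\cdot\nb c=-\kappa J\rho,\\
&\rd_tu+Ju\cdot\nb u+\nb p=\nu\Delta u+(J\rho)\nb\phi,\qquad\nb\cdot u=0.
\end{aligned}
\right.
\end{equation}
Here $\kappa=k(c)+\eps$ if $\nu>0$, and $\kappa=k(c)$ if $\nu=0$. In $E_s$ we use the weight $\kappa$ in place of $k(c)$. The case $\eps=0$ is \eqref{KSF}.

\begin{proposition}\label{prop:ap}
Let $(\rho,c,u)$ solve \eqref{reg} on $[0,T]$, with $c_0\ge0$, $\rho,\kappa\ge0$ and $E_s$ bounded. Suppose that
\[
\nrm{\sqrt\rho}_{W^{1,\infty}}+\nrm c_{W^{2,\infty}}+\nrm u_{W^{1,\infty}}\le M,
\]
and, if $\nu=0$, that $\kappa\ge\kappa_*>0$. Then, uniformly in $\eps$,
\[
1+E_s(t)\le C_0e^{C_1t}(1+E_s(0)).
\]
The constant $C_1$ depends on the solution only through $M$ and $\kappa_*$. If $\nu>0$, then $C_0=1$. If $\nu=0$, then $C_0$ depends on the solution only through $\kappa_*$ and $\nrm{c_0}_{L^\infty}$.
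\end{proposition}

\begin{proof}
Implicit constants may depend on $M$ and $\kappa_*$. By \eqref{glaeser}, Lemma \ref{lem:key} applies with $\omega=\kappa$ as well as with $\omega=\rho$.

\step{(i) Energy at frequency $N$} Put $f=\nb c$, $\calD=\rd_t+U\cdot\nb$ and $\calD_0=\rd_t+Ju\cdot\nb$. The weights satisfy
\begin{equation}\label{weights}
\calD\rho=-(\nb\cdot U)\rho,\qquad\calD_0\kappa=-k'(c)(J\rho)\kappa.
\end{equation}
Thus $\calD\log\wt\rho_N$ and $\calD_0\log\wt\kappa_N$ are bounded uniformly in $N$. The functions $\rho_N=P_N\rho$ and $f_N=P_Nf$ solve
\[
\calD\rho_N+\rho\nb\cdot Jf_N=F_N,\qquad\calD_0f_N+\kappa\nb J\rho_N=G_N,
\]
where
\begin{align*}
F_N&=-[P_N,U\cdot\nb]\rho-[P_N,\rho]\nb\cdot Jf,\\
G_N&=-[P_N,Ju\cdot\nb]f-[P_N,\kappa]\nb J\rho-P_N\big((J\rho)\nb\kappa\big)-P_N\big((\nb Ju)^Tf\big).
\end{align*}
Let $e_N=\nrm{\rho_N/\wt\rho_N}^2+\nrm{f_N/\wt\kappa_N}^2$. Then
\begin{align*}
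\frac12\frac d{dt}e_N\le{}&-\int\frac{\rho}{\wt\rho_N^2}\rho_N\nb\cdot Jf_N-\int\frac\kappa{\wt\kappa_N^2}f_N\cdot\nb J\rho_N\\
&+Ce_N+e_N^{1/2}\big(\nrm{F_N/\wt\rho_N}+\nrm{G_N/\wt\kappa_N}\big).
\end{align*}
In the two integrals write $\omega/\wt\omega_N^2=1-N^{-2}/\wt\omega_N^2$. The terms with coefficient $1$ cancel, because $J$ is self-adjoint. Since $N^{-2}/\wt\omega_N^2\le N^{-1}/\wt\omega_N$, what remains is at most
\[
N^{-1}\nrm{\nb\cdot f_N}\,\nrm{\rho_N/\wt\rho_N}+N^{-1}\nrm{\nb\rho_N}\,\nrm{f_N/\wt\kappa_N}\lesssim e_N.
\]

\step{(ii) Commutators} Lemma \ref{lem:key} and \eqref{compare} give
\begin{align*}
\nrm{([P_N,U\cdot\nb]\rho)}_{s,\rho}&\lesssim\nrm\rho_{s,\rho}+\nrm U_{H^s},&
\nrm{([P_N,\rho]\nb\cdot Jf)}_{s,\rho}&\lesssim\nrm f_{H^s}+\nrm\rho_{s,\rho},\\
\nrm{([P_N,Ju\cdot\nb]f)}_{s,\kappa}&\lesssim\nrm f_{s,\kappa}+\nrm u_{H^{s+1}},&
\nrm{([P_N,\kappa]\nb J\rho)}_{s,\kappa}&\lesssim\nrm\rho_{H^s}+\nrm\kappa_{H^{s+1}},\\
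\nrm{(J\rho)\nb\kappa}_{s,\kappa}&\lesssim\nrm{\nb\kappa}_{s,\kappa}+\nrm\rho_{H^s},&
\nrm{(\nb Ju)^Tf}_{s,\kappa}&\lesssim\nrm f_{s,\kappa}+\nrm{\nb Ju}_{s,\kappa}.
\end{align*}
Also $\nrm{\nb\kappa}_{s,\kappa}=\nrm{k'(c)f}_{s,\kappa}\lesssim\nrm f_{s,\kappa}+\nrm{k'(c)}_{H^{s+1}}$. Every term on the right, except $\nrm{\nb Ju}_{s,\kappa}$, is therefore $\lesssim1+E_s^{1/2}$. Summing in $N$ and adding the $L^2$ estimate for $c$, we obtain (in time-integrated form)
\begin{equation}\label{main}
\frac d{dt}\big(\nrm\rho_{s,\rho}^2+\nrm f_{s,\kappa}^2+\nrm c^2\big)\lesssim1+E_s+E_s^{1/2}\nrm{\nb Ju}_{s,\kappa}.
\end{equation}

\step{(iii) Viscous fluid} Apply $P_N$ to the equation for $u$, and use \eqref{comm} with $\omega=1$ and index $s+1$. With Young's inequality for the force at each frequency,
\[
\frac d{dt}\nrm u_{H^{s+1}}^2+\nu\nrm{\nb u}_{H^{s+1}}^2\lesssim\nrm u_{H^{s+1}}^2+\nrm\rho_{H^s}^2.
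\]
Since $\nrm{\nb Ju}_{s,\kappa}\le\nrm{\nb u}_{H^{s+1}}$, the dissipation absorbs the last term of \eqref{main}. Gronwall's inequality concludes.

\step{(iv) Ideal fluid} Now $\nrm{\nb Ju}_{s,\kappa}\lesssim\nrm u_{H^{s+1}}$, but the force is only in $H^s$. The values of $c$ on $[0,T]\times\bbT^d$ form a subinterval of $[0,\max c_0]$ on which $k\ge\kappa_*$. Define
\begin{equation}\label{good}
h(c)=\int_{\max c_0}^c\frac{dz}{k(z)},\qquad m=u+h(c)\nb\phi.
\end{equation}
As $\calD_0h(c)=-J\rho$, the force drops out of the equation for $m$:
\[
\calD_0m+\nb p=h(c)(Ju\cdot\nb)\nb\phi.
\]
Apply $P_N$, pair with $\bbP P_Nm$, and use \eqref{leray} and \eqref{comm} with $\omega=1$. This gives $\frac d{dt}\nrm{\bbP m}_{H^{s+1}}^2\lesssim1+E_s$.

Since $u=\bbP m-\bbP(h(c)\nb\phi)$, replacing $u$ by $\bbP m$ in $1+E_s$ gives an equivalent quantity, with constants depending on $\kappa_*$ and $\nrm{c_0}_{L^\infty}$. We conclude by \eqref{main} and Gronwall's inequality.
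\end{proof}

\subsection{Existence and uniqueness}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:lwp}}]
We keep the normalization $\chi=1$.

\step{(i) Existence} For $\eps>0$, solve \eqref{reg} with data $(\rho_0+\eps,c_0,u_0)$. The functions $J\rho,Jc,Ju$ are smooth and controlled by $L^2$ norms. Once they are frozen, \eqref{reg} consists of a linear continuity equation, an ODE along a smooth flow, and a linear Oseen system. A contraction in $L^2$ thus gives a local solution, continuous in $H^s\times H^{s+1}\times H^{s+1}$, which persists while this norm is bounded. By \eqref{weights}, $\rho$ and $\kappa$ stay positive, so $E_s$ is finite and continuous in time. Its initial value is bounded uniformly in $\eps$, since the weights have not decreased.

By Lemma \ref{lem:gl} and Sobolev embedding, a bound for $E_s$ gives an admissible $M$ in Proposition \ref{prop:ap}. If $\nu=0$, then \eqref{weights} allows $\kappa_*=\frac12\min k(c_0)$ for a time depending only on $M$. A continuity argument now gives $1+E_s(t)\le2C_0(1+E_s(0))$ on an interval $[0,T]$ independent of $\eps$.

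The time derivatives are bounded in $H^{s-1}$. Hence a subsequence converges in $C([0,T];H^{s'}\times H^{s'+1}\times H^{s'+1})$, for all $s'<s$, to a solution of \eqref{KSF}. The energy bound passes to the limit by Fatou's lemma, and $c\ge0$ because $k(0)=0$.

\step{(ii) Uniqueness} Let $(\rho,c,u)$ and $(\rho',c',u')$ be Lipschitz solutions with the same data, and put $r=\rho'-\rho$, $z=c'-c$, $v=u'-u$. Following Loeper \cite{Lo}, we measure $r$ through the flows $Y,Y'$ of $U=u+\nb c$ and $U'=u'+\nb c'$, lifted to $\bbR^d$. Set
\[
Z=Y'-Y,\qquad Y_\theta=Y+\theta Z,\qquad Q=\int\rho_0|Z|^2.
\]
For short times the maps $Y_\theta$, $0\le\theta\le1$, are uniformly bi-Lipschitz. For every Lipschitz function $\zeta$,
\begin{equation}\label{loeper}
(r,\zeta)=\int_0^1\!\!\int\rho_0Z\cdot\nb\zeta(Y_\theta)\,dx\,d\theta,\qquad\text{so}\qquad|(r,\zeta)|\lesssim Q^{1/2}\nrm{\nb\zeta}.
\end{equation}
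For each $\theta$ we have $\rd_tZ=(\nb z+v)(Y_\theta)+O(|Z|)$. Averaging in $\theta$,
\begin{equation}\label{Q}
\frac12\frac{dQ}{dt}\le(r,z)+C(Q+\nrm v^2).
\end{equation}
The oxygen difference satisfies $\calD_0z+az=-\kappa r-v\cdot\nb c'$, where $a=\rho'\int_0^1k'(c+\theta z)\,d\theta$ is Lipschitz.

Suppose that $\nu>0$. By \eqref{weights}, $z=\kappa z_1+z_2$, where $z_1$ and $z_2$ vanish initially and solve
\[
\calD_0z_1+(a-k'(c)\rho)z_1=-r,\qquad\calD_0z_2+az_2=-v\cdot\nb c'.
\]
Using \eqref{loeper} for $(r,z_2)$ and $(r,v\cdot\nb\phi)$, we find
\begin{align*}
\tfrac12\tfrac d{dt}\nrm{\sqrt\kappa z_1}^2&\le-(r,z)+CQ^{1/2}\nrm{z_2}_{H^1}+C\nrm{\sqrt\kappa z_1}^2,\\
\tfrac12\tfrac d{dt}\nrm{z_2}_{H^1}^2&\lesssim\nrm{z_2}_{H^1}^2+\nrm{z_2}_{H^1}\nrm v_{H^1},\\
\tfrac12\tfrac d{dt}\nrm v^2+\nu\nrm{\nb v}^2&\lesssim\nrm v^2+Q^{1/2}\nrm v_{H^1}.
\end{align*}
Add these to \eqref{Q}. The terms $(r,z)$ cancel, and the viscosity absorbs $\nrm{\nb v}$. Gronwall's inequality gives $Q=0$, $z=0$ and $v=0$, and then $r=0$.

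Suppose that $\nu=0$. Then $\kappa$ is bounded below, and
\[
\tfrac12\tfrac d{dt}\nrm{z/\sqrt\kappa}^2\le-(r,z)+C(\nrm z^2+\nrm v^2).
\]
The difference $\tilde m$ of the two fields \eqref{good} satisfies $\calD_0\tilde m+\nb q=O(|z|+|v|)$ and $\nrm v+\nrm{\tilde m}\lesssim\nrm{\bbP\tilde m}+\nrm z$. By \eqref{leray} and \eqref{Q}, Gronwall's inequality applies to $Q+\nrm{z/\sqrt\kappa}^2+\nrm{\bbP\tilde m}^2$, which therefore vanishes.

In both cases we iterate in time. Continuous dependence follows from uniqueness and the compactness used in (i).

\step{(iii) Continuation} Suppose that $T^*<\infty$ and the quantity in \eqref{criterion} stays bounded. By \eqref{weights}, $\rho$ is bounded above and, if $\nu=0$, $\kappa$ is bounded below. The $L^2$ norm of $u$ is bounded as well. Proposition \ref{prop:ap} with $\eps=0$ bounds $E_s$ on $[0,T^*)$, and part 1 extends the solution past $T^*$, a contradiction.

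Conversely, $E_s$ controls the quantity in \eqref{criterion} by Lemma \ref{lem:gl}. So for smooth data $T^*$ is the same for all $s$.
\end{proof}

\section{Nonexistence in the fully inviscid case}\label{sec:non}

In this section $d\ge2$, $\nu=0$, $\chi=1$ and $k(c)=c$. Fix a smooth $\rho_0>0$ and a point $x_*$ with $\nb\phi(x_*)\ne0$. Let $\calX$ be the set of smooth pairs $(c_0,u_0)$ such that $c_0\ge0$, $c_0$ vanishes to infinite order at $x_*$, and $\nb\cdot u_0=0$. It is closed in $C^\infty$, and hence a complete metric space.

\begin{theorem}\label{thm:non}
The set of $(c_0,u_0)\in\calX$ for which \eqref{KSF} has a Lipschitz solution with data $(\rho_0,c_0,u_0)$ on some interval $[0,T]$, $T>0$, is meagre in $\calX$.
\end{theorem}

The pairs with $c_0>0$ away from $x_*$ form a dense $G_\delta$ subset of $\calX$. So Theorem \ref{B} follows by Baire's theorem.

\subsection{Linear analysis}

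The following computation is only motivation. Freeze the coefficients at a point where $\nb c$ and $\nb\phi$ are parallel, and take a frequency $\xi$ orthogonal to both. Up to lower order terms, the growth rates $\tau$ of the linearized system solve
\[
\tau^3+\rho|\xi|^2(c\tau+\nb c\cdot\nb\phi)=0.
\]
As $|\xi|\to\infty$, one root tends to $-\nb\phi\cdot\nb\log c$. This rate does not depend on the amplitude of $c$. In a region without oxygen, a perturbation that is small in $C^\infty$ can therefore make it arbitrarily large.

The proof compares two hypothetical solutions. We bound their difference from above with the sharp rate, in the spirit of \cite{GS}, and from below by testing against a wave packet, in the spirit of \cite{JO}.

\subsection{Proof of Theorem \ref{thm:non}}

Let $\calX_n\subset\calX$ consist of the data that have a solution on $[0,1/n]$ with
\[
\nrm\rho_{W^{1,\infty}}+\nrm c_{W^{2,\infty}}+\nrm u_{W^{1,\infty}}\le n.
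\]
The time derivatives of such solutions are bounded in $L^2$, so $\calX_n$ is closed by Arzel\`a--Ascoli. It suffices to show that $\calX_n$ has empty interior. Suppose that it does not.

\step{(i) Choice of data} Fix a smooth $\vartheta:\bbR\to[0,1]$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, with
\begin{equation}\label{cut}
|\vartheta'|\lesssim\vartheta(1+|\log\vartheta|)^2.
\end{equation}
The usual cutoff built from $e^{-1/t}$ has this property. By flatness at $x_*$, the interior of $\calX_n$ contains a pair $(\bar c_0,u_0)$ of the form
\[
\bar c_0=(c_0+\alpha)\,\vartheta(|x-x_*|^2/R^2-1),\qquad c_0\ge0,\quad\alpha,R>0.
\]
There is an integer $\sigma\ge3$ such that $\calX_n$ contains every element of $\calX$ that is close enough to $(\bar c_0,u_0)$ in $H^\sigma$.

Choose $y\in B(x_*,R)\setminus\{x_*\}$ with $\nb\phi(y)=\gamma e$, where $\gamma>0$ and $|e|=1$. Choose a unit vector $e'\perp e$. We fix three auxiliary functions.
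\begin{itemize}
\item $\psi=\vartheta(2-|x-y|^2/R_1^2)$, with $R_1$ so small that $\operatorname{supp}\psi\subset B(x_*,R)\setminus\{x_*\}$.
\item $H\in C_c^\infty(\bbR^d)$ with $|\nb H|\le1$ and $\nb H(0)=-e$.
\item A smooth $g>0$ with $g\ge|\nb\phi|$ everywhere and $g=|\nb\phi|$ near $y$.
\end{itemize}
Constants may depend on everything chosen so far, but not on the large parameter $\lambda$. Put
\begin{gather*}
\eps=\lambda^{-\sigma-1},\qquad\eta=\lambda^{-d-3},\qquad N=\frac{\lambda^2}{\eps\eta},\qquad\delta=N^{-\sigma-1},\qquad\mu=\frac{\delta^2}{\lambda^2},\\
\Lambda=\gamma\lambda,\qquad\ell=(\log\lambda)^2,\qquad t_*=\Lambda^{-1}\log(\eta/\delta).
\end{gather*}
A perturbation of size $\delta$ and frequency $N$ will grow at rate $\Lambda$, and reach size $\eta$ at time $t_*$. Note that $t_*\approx\lambda^{-1}\log\lambda$, so $\ell t_*\to0$.

With a fixed nonzero $a\in C_c^\infty(B(0,1))$, define
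\begin{gather*}
c_0^\lambda=(\bar c_0+\eps\psi)e^{H(\lambda(x-y))},\\
\Psi_0=N^{-1}\lambda^da(\lambda^2(x-y))\sin(Ne'\cdot(x-y)),\qquad\Phi_0=e\,\rd_{e'}\Psi_0-e'\rd_e\Psi_0.
\end{gather*}
Then $\nb\cdot\Phi_0=0$ and $\nrm{\Phi_0}\approx1$. Moreover $\nrm{c_0^\lambda-\bar c_0}_{H^\sigma}\lesssim\eps\lambda^\sigma\to0$ and $\nrm{\delta\Phi_0}_{H^\sigma}\lesssim\delta N^\sigma\to0$. So for large $\lambda$ both $(c_0^\lambda,u_0)$ and $(c_0^\lambda,u_0+\delta\Phi_0)$ lie in $\calX_n$.

Let $(\rho,c,u)$ and $(\rho',c',u')$ be corresponding solutions. We consider them on $[0,t_*]$, where $\rho\approx\rho'\approx1$. As before, $r,z,v$ denote their differences, $U=u+\nb c$, $\calD=\rd_t+U\cdot\nb$ and $\calD_0=\rd_t+u\cdot\nb$. All velocities are Lipschitz, and transport equations are understood along their flows.

\step{(ii) The logarithm of the oxygen} Define $h$ by
\[
\calD_0h=-\rho,\qquad h|_{t=0}=h_0:=\log(\bar c_0+\eps\psi+\mu)+H(\lambda(x-y)).
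\]
Define $h'$ in the same way from $(\rho',u')$. The function $e^h-c$ solves $\calD_0(e^h-c)=-\rho(e^h-c)$ with data $\mu e^{H(\lambda(x-y))}$. Hence
\begin{equation}\label{mu}
|\nb(e^h-c)|+|\nb(e^{h'}-c')|\lesssim\mu\lambda.
\end{equation}
By \eqref{cut}, the first term of $h_0$ has gradient $O(\ell)$. It is constant near $y$. If $X$ is the flow of $u$, then
\begin{equation}\label{gradh}
\nb h(t,X(t,x))=\nb h_0(x)+O\big(t(1+|\nb h_0(x)|)\big),
\end{equation}
and likewise for $h'$ with the flow of $u'$. Particles move by $O(t_*)=o(\ell/\lambda)$. Thus, with $B_*=B(y,\ell/\lambda)$,
\begin{equation}\label{zones}
\begin{aligned}
&\text{outside }B_*:&&|\nb h|+|\nb h'|\lesssim\ell;\\
&\text{in }B_*:&&|\nb h|,|\nb h'|\le\lambda+C\ell,\quad e^h\approx e^{h'}\approx\eps,\quad|\nb c|\lesssim\eps\lambda,\quad\nb\phi=\gamma e+O(\ell/\lambda).
\end{aligned}
\end{equation}
In particular, $|\nb\phi||\nb h'|\le\Lambda+C\ell$ everywhere.

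We make the bootstrap assumption
\begin{equation}\label{boot}
\nrm v_{L^\infty}\le\lambda^{-2},
\end{equation}
which holds strictly at $t=0$. Let $w=h'-h$ and $b=\int_0^1e^{h+\theta w}d\theta$, so that $e^{h'}-e^h=bw$. Then $\mu\lesssim b\lesssim1$, and $b\approx\eps$ in $B_*$. We have
\[
\calD h=-\rho+\nb c\cdot\nb h,\qquad\calD h'=-\rho'+(\nb c-v)\cdot\nb h'.
\]
Any derivative of $\log b$ is a convex combination of the same derivatives of $h$ and $h'$. So \eqref{mu}, \eqref{zones} and \eqref{boot} give
\begin{equation}\label{b}
|\calD\log b|+\sqrt b\,|\nb\log b|\lesssim\ell,\qquad\nb z=\nb(bw)+O(\mu\lambda).
\end{equation}

\step{(iii) Good variables} Put $m=v+w\nb\phi$. Subtracting the equations,
\begin{align}
&\rd_tr+\nb\cdot(rU)+\nb\cdot(\rho'\nb z)=-v\cdot\nb\rho',\label{r}\\
&\calD_0w=-r-v\cdot\nb h',\label{w}\\
&\calD_0m+\nb q=-(v\cdot\nb h')\nb\phi-v\cdot\nb u'+w(u\cdot\nb)\nb\phi.\label{m}
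\end{align}
Define $r_1$ and a vector field $j$, both vanishing at $t=0$, by
\begin{equation}\label{j}
\calD r_1+r_1\nb\cdot U=-v\cdot\nb\rho',\qquad\calD j+j\,\nb\cdot U-j\cdot\nb U=\rho'\nb z.
\end{equation}
Then $r=r_1-\nb\cdot j$. Indeed, if $\zeta$ is Lipschitz and $\calD\zeta=0$, then \eqref{r} and \eqref{j} show that $(r,\zeta)$ and $(r_1,\zeta)+(j,\nb\zeta)$ have the same time derivative. Set
\[
\calE^2=\nrm{gw}^2+\int\frac{g^2|j|^2}{\rho'b}+\nrm{r_1}^2+\nrm{\bbP m}^2.
\]
Since $v=\bbP m-\bbP(w\nb\phi)$, we have $\nrm v+\nrm m\lesssim\calE$. Also $\calE(0)=\delta\nrm{\Phi_0}$.

\step{(iv) Upper bound with the sharp rate} From \eqref{w}--\eqref{j}, \eqref{b} and \eqref{leray},
\begin{align*}
\frac12\frac d{dt}\calE^2\le{}&\int\Big(\frac{g^2}b\,j\cdot\nb z-j\cdot\nb(g^2w)\Big)-\int(v\cdot\nb h')\,(g^2w+\nb\phi\cdot\bbP m)+C\ell\calE^2.
\end{align*}
In the first integral the terms containing $\nb w$ cancel. By \eqref{b} it is at most
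\[
C\int|j||w|(1+|\nb\log b|)+C\mu\lambda\int\frac{|j|}b\lesssim\ell\calE^2+\sqrt\mu\,\lambda\calE=\ell\calE^2+\delta\calE.
\]
In the second integral, replacing $g^2$ by $|\nb\phi|^2$ costs $O(\ell\calE^2)$, since the two agree in $B_*$. The resulting term is at most
\begin{align*}
(\Lambda+C\ell)\nrm v\,\nrm{\bbP m+w\nb\phi}&\le\frac{\Lambda+C\ell}2\big(\nrm{\bbP m-\bbP(w\nb\phi)}^2+\nrm{\bbP m+w\nb\phi}^2\big)\\
&\le(\Lambda+C\ell)\calE^2,
\end{align*}
because the cross terms cancel and $|\nb\phi|\le g$. Hence $\frac12\frac d{dt}\calE^2\le(\Lambda+C\ell)\calE^2+C\delta\calE$. As $\ell t_*\to0$,
\begin{equation}\label{upper}
\calE(t)\lesssim\delta e^{\Lambda t}\le\eta.
\end{equation}
Interpolation with the Lipschitz bound gives $\nrm v_{L^\infty}\lesssim\eta^{2/(d+2)}=o(\lambda^{-2})$. This improves \eqref{boot}, so \eqref{boot} and \eqref{upper} hold on all of $[0,t_*]$.

\step{(v) Lower bound} Let $\Psi$ solve $\calD_0\Psi=0$ with data $\Psi_0$, and let $\Phi=e\,\rd_{e'}\Psi-e'\rd_e\Psi$. Then $\nb\cdot\Phi=0$, and
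\[
\nrm\Psi\lesssim N^{-1},\qquad\nrm{\nb\Psi}+\nrm{\calD_0\Phi}\lesssim1,\qquad\nrm{\rd_e\Psi}\lesssim\lambda^2/N+t\lesssim\ell/\lambda.
\]
The support of $\Psi$ lies in $B_*$. By \eqref{boot}, its preimage under the flow of $u'$ lies in $B(y,C\lambda^{-2})$, where $\nb h_0=-\lambda e+O(1)$. So \eqref{gradh} gives $\nb h'=-\lambda e+O(\ell)$ on $\operatorname{supp}\Psi$. Consequently, in $L^2$,
\[
\nb\phi\cdot\Phi=\gamma\,\rd_{e'}\Psi+O(\ell/\lambda),\qquad-(\nb\phi\cdot\Phi)\nb h'=\Lambda\Phi+O(\ell).
\]
Testing \eqref{m} against $\Phi$, we find that $I_1=(m,\Phi)$ satisfies
\begin{equation}\label{I1}
\frac{dI_1}{dt}=\Lambda(v,\Phi)+O(\ell\calE)=\Lambda I_1-\gamma\Lambda(w,\rd_{e'}\Psi)+O(\ell\calE).
\end{equation}

We remove the middle term by a correction. Let
\[
I_2=\int\frac{(j\cdot e')\Psi}{\rho'b}.
\]
Since $\nrm{j/b}_{L^2(B_*)}\lesssim\calE/\sqrt\eps$, we have $|I_2|\lesssim\calE/(\sqrt\eps N)\le\lambda^{-2}\calE$. By \eqref{j}, \eqref{b}, \eqref{zones} and $\calD\Psi=\nb c\cdot\nb\Psi$,
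\[
\frac{dI_2}{dt}=\int\frac{\Psi\,\rd_{e'}z}b+O\Big(\frac\calE{\sqrt\eps}\Big(\frac\ell N+\eps\lambda\Big)\Big),\qquad
\int\frac{\Psi\,\rd_{e'}z}b=-(w,\rd_{e'}\Psi)+O\Big(\frac{\lambda\calE}N+\frac{\mu\lambda}{\eps N}\Big).
\]
As $\eps\le\lambda^{-4}$, all these errors are $O((\calE+\delta)/\lambda)$. Together with \eqref{I1} and \eqref{upper}, this shows that $I=I_1-\gamma\Lambda I_2$ satisfies
\[
\frac{dI}{dt}=\Lambda I+O(\ell\delta e^{\Lambda t}),\qquad I(0)=\delta\nrm{\Phi_0}^2.
\]
Therefore $I(t_*)=\eta(\nrm{\Phi_0}^2+O(\ell t_*))$. Since $\Lambda|I_2|\lesssim\eta/\lambda$, we get $I_1(t_*)\gtrsim\eta$.

On the other hand, $|\nb m|\lesssim\lambda$ by the Lipschitz bounds and \eqref{zones}. Integrating by parts,
\[
|I_1(t_*)|\lesssim\nrm{\nb m}\,\nrm\Psi\lesssim\lambda/N=\eps\eta/\lambda.
\]
For large $\lambda$ this is a contradiction. \qed

\section{Singularity formation in the presence of a fluid}

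\begin{proof}[\textbf{Proof of Theorem \ref{C}}]
The substitution $c\mapsto\Gamma(c)$ preserves the hypotheses and the value of $\kappa_0$, so we take $\chi=1$. The solution is smooth on $[0,T^*)$. The first two steps follow \cite{JK}.

\step{(i) Propagation of degeneracy} Let $x(t)$ be the trajectory of $U=u+\nb c$ starting at $x_0$. Along it $\rho=0$, and hence $\nb\rho=0$, because $\rho\ge0$. The vector $f(t)=\nb c(t,x(t))$ then solves $\dot f=(\nb^2c-(\nb u)^T)f$, so $f=0$. It follows that $c(t,x(t))$ is constant.

\step{(ii) The Hessians} Let $A=\nb^2\rho$, $B=-\nb^2c$ and $G=(\rd_ju_i)_{ij}$, all evaluated at $(t,x(t))$. Differentiating the equations twice and using (i),
\[
\dot A=-(G-B)^TA-A(G-B)+(\operatorname{tr}B)A,\qquad\dot B=-G^TB-BG+\kappa_0A.
\]
The first equation preserves positive definiteness.

\step{(iii) Elimination of the velocity} Since $\operatorname{tr}G=0$, the function $a=(\det A)^{1/d}$ satisfies
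\begin{equation}\label{a}
\dot a=\frac{d+2}d(\operatorname{tr}B)\,a.
\end{equation}
Let $F$ solve $\dot F=GF$ with $F(0)=\mathrm{Id}$. Then $\det F=1$, and
\[
(F^TBF)(t)=B(0)+\kappa_0\int_0^tF^TAF\,d\tau.
\]
In particular $B\ge0$. By Minkowski's determinant inequality, $\det^{1/d}$ is superadditive on non-negative symmetric matrices. With the arithmetic--geometric mean inequality, this gives
\[
\frac{\operatorname{tr}B}d\ge(\det B)^{1/d}\ge\beta(t):=\kappa_0\int_0^ta\,d\tau.
\]
Now \eqref{a} yields $\ddot\beta\ge(d+2)\beta\dot\beta$. Integrating, $\dot\beta\ge\kappa_0a_0+\frac{d+2}2\beta^2$. Since $\beta$ is finite on $[0,T^*)$,
\[
T^*\le\int_0^\infty\frac{d\beta}{\kappa_0a_0+\frac{d+2}2\beta^2}=\frac\pi{\sqrt{2(d+2)\kappa_0a_0}}.
\]

The statement on norms follows from \eqref{criterion} and \eqref{glaeser}. For \eqref{KS} we have $u=0$. If $d=2$ and $\rho$ is bounded in $W^{2,\infty}$, then so is the force $\rho\nb\phi$. The classical global regularity of the planar Euler and Navier--Stokes equations then bounds $\nrm{\nb u}_{L^\infty}$ on $[0,T^*)$.
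\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} H. Bae and R. Granero-Belinch\'on, \emph{Singularity formation for the Serre--Green--Naghdi equations and applications to abcd-Boussinesq systems}, Monatsh. Math. \textbf{198} (2022).

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier analysis and nonlinear partial differential equations}, Springer, 2011.

\bibitem{CKL} M. Chae, K. Kang and J. Lee, \emph{Global existence and temporal decay in Keller--Segel models coupled to fluid equations}, Comm. Partial Differential Equations \textbf{39} (2014).

\bibitem{CDR} M. Cicognani, D. Del Santo and M. Reissig, \emph{A dyadic decomposition approach to a finitely degenerate hyperbolic problem}, arXiv:math/0508644.

\bibitem{Co} D. Cobb, \emph{Critical well-posedness of a Euler-chemotaxis system in 2D}, arXiv:2611.14148.

\bibitem{CJS} F. Colombini, E. Jannelli and S. Spagnolo, \emph{Well-posedness in the Gevrey classes of the Cauchy problem for a non-strictly hyperbolic equation with coefficients depending on time}, Ann. Scuola Norm. Sup. Pisa \textbf{10} (1983).

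\bibitem{Gl} G. Glaeser, \emph{Racine carr\'ee d'une fonction diff\'erentiable}, Ann. Inst. Fourier \textbf{13} (1963).

\bibitem{GS} Y. Guo and W. A. Strauss, \emph{Instability of periodic BGK equilibria}, Comm. Pure Appl. Math. \textbf{48} (1995).

\bibitem{JK} I.-J. Jeong and K. Kang, \emph{Well-posedness and singularity formation for inviscid Keller--Segel--fluid system of consumption type}, Comm. Math. Phys. \textbf{390} (2022); arXiv:2104.08738.

\bibitem{JO} I.-J. Jeong and S.-J. Oh, \emph{On the Cauchy problem for the Hall and electron magnetohydrodynamic equations without resistivity I: illposedness near degenerate stationary solutions}, Ann. PDE \textbf{8} (2022).

\bibitem{Lo} G. Loeper, \emph{Uniqueness of the solution to the Vlasov--Poisson system with bounded density}, J. Math. Pures Appl. \textbf{86} (2006).

\bibitem{Mo} B. Morisse, \emph{On hyperbolicity and Gevrey well-posedness. Part three: a class of weakly hyperbolic systems}, arXiv:1803.04724.

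\bibitem{Na1} J. Na, \emph{Finite-time blow-up to hyperbolic Keller--Segel system of consumption type with logarithmic sensitivity}, arXiv:2212.03758.

\bibitem{Na2} J. Na, \emph{Global well-posedness for a two-dimensional Keller--Segel--Euler system of consumption type}, arXiv:2212.03779.

\bibitem{Tu} I. Tuval, L. Cisneros, C. Dombrowski, C. W. Wolgemuth, J. O. Kessler and R. E. Goldstein, \emph{Bacterial swimming and oxygen transport near contact lines}, Proc. Natl. Acad. Sci. USA \textbf{102} (2005).

\end{thebibliography}

\end{document}
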